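\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title{Prime Type III Factors from the Toeplitz Algebra.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Shlyakhtenko's theorem that the free Araki-Woods
factors $T_\lambda$, $0<\lambda<1$, are prime and have no Cartan subalgebras.
Both facts come from one explicit family of completely positive maps, which
send all bounded operators on the Fock space into the Toeplitz algebra.
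\end{abstract}
\maketitle

\section{Introduction.}

A factor is \emph{prime} if it has no decomposition $A_1\ovt A_2$ in which both
$A_1$ and $A_2$ are diffuse. Shlyakhtenko \cite{Sh00} proved that the type
III$_\lambda$ free Araki-Woods factor $T_\lambda$ is prime, by reduction to free
entropy theorems of Ge and Stefan. The shortest later proof that we know verifies
condition (AO) using nuclearity of the Toeplitz algebra $\cT$ (see
\cite[Appendix C]{HI}), and then applies Ozawa's solidity theorem \cite{Oz} in its
type III form \cite{VV}. That theorem passes from a dense C$^*$-algebra to its
weak closure by local reflexivity. Other routes use biexactness \cite{DP}, or
modular derivations and ultrapowers \cite{KW}.

We keep Ozawa's plan, which is to show that both tensor factors would be
injective. The simplification is that the second quantization maps $m_t$ of
$T_\lambda$ are given by a formula that makes sense for every operator on the Fock
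space, and whose values always lie in $\cT$. Slicing by a suitable singular state
sends $\cT$ into $A_2$. The slice composed with $m_t$ therefore gives, as
$t\to1$, a projection onto $A_2$. We need no nuclearity, local reflexivity or
free entropy, and no structure theory of type III factors. Apart from the
description of $T_\lambda$ and its commutant, only textbook facts are quoted.

The same maps show that $T_\lambda$ has no Cartan subalgebra, which is the second
result of \cite{Sh00}. Houdayer and Ricard \cite{HR} reproved and extended it using
the continuous core, Popa's intertwining technique and a malleable deformation; we
use none of these. We do borrow from Ozawa and Popa \cite{OP} the idea of taking
square roots of almost invariant states, and from Boutonnet, Ioana and Peterson
\cite{BIP} the idea of testing the limit on a boundary. Much stronger theorems are
now known \cite{BHV,Is}, and our aim is only a simple proof.

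\section{$T_\lambda$ is not a tensor product of diffuse algebras.}

Fix $0<\lambda<1$ and put $q=\sqrt\lambda$. The Fock space $H$ has an orthonormal
basis $(e_w)$ indexed by the finite words in the letters $1,2$. Write $|w|$ for the
length of $w$, and $\Omega=e_\emptyset$. Define isometries by $\ell_ve_w=e_{vw}$ and
$r_ve_w=e_{wv}$, and set
\[
\cT=C^*(\ell_1,\ell_2),\qquad c=\ell_1+q\ell_2^*,\qquad d=r_2+qr_1^*.
\]
We start from the usual model of $T_\lambda$.

\begin{thm}[\cite{Sh97}]
The free Araki-Woods factor $T_\lambda$ is $M=W^*(c)$. It is a factor of type
$\mathrm{III}_\lambda$, the vector $\Omega$ is cyclic and separating for it, and
$M'=W^*(d)$.
\end{thm}

Let $\phi(x)=\langle x\Omega,\Omega\rangle$. Since $c^*\Omega=qd\Omega$ and
$d^*\Omega=qc\Omega$, we have
\begin{equation}\label{eq:kms}
\phi(cx)=q\langle xd^*\Omega,\Omega\rangle=\lambda\phi(xc),\qquad x\in M.
\end{equation}

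We abbreviate ``unital completely positive'' to u.c.p. A u.c.p.\ map which is the
identity on a C$^*$-subalgebra is a bimodule map over that subalgebra. The symbol
$\Lim_t$ denotes the ultraweak limit along a fixed ultrafilter on $(0,1)$
converging to $1$.

On $M$, the maps in the next lemma are the familiar second quantizations, and the
estimate in the proof is of the kind used for radial multipliers in \cite{HSS,HR}.
What matters here is their behavior on all of $B(H)$.

\begin{lem}\label{lem:smooth}
There are u.c.p.\ maps $m_t:B(H)\to\cT$, $0<t<1$, such that $m_t(M)\subset M$ and
$m_t(X)\to X$ ultraweakly as $t\to1$, for every $X\in B(H)$. Moreover, each
$m_t|_M$ is a norm limit of normal finite rank maps $M\to M$.
\end{lem}

\begin{proof}
Write $X_{vw}=\langle Xe_w,e_v\rangle$ and $\rho(X)=r_1Xr_1^*+r_2Xr_2^*$. Put
\[
P_n(X)=\sum_{|v|+|w|=n}(X-\rho(X))_{vw}\,\ell_v\ell_w^*,
\qquad m_t=\sum_{n\ge0}t^nP_n.
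\]
The isometries $\ell_v$ of a given length have orthogonal ranges, so the part of
$P_n(X)$ with given $|v|$ and $|w|$ has norm at most $\|X-\rho(X)\|\le2\|X\|$. Thus
$P_n$ is a normal finite rank map of norm at most $2(n+1)$. The series for $m_t$
converges in norm, and $m_t$ takes values in $\cT$.

If $\varepsilon_{vw}$ is the matrix unit sending $e_w$ to $e_v$, then
$\ell_v\ell_w^*=\sum_{k\ge0}\rho^k(\varepsilon_{vw})$. Let $Ne_w=|w|e_w$. Since
$t^N\rho(X)t^N=t^2\rho(t^NXt^N)$, we get
\begin{align*}
m_t(X)&=\sum_{k\ge0}\rho^k\big(t^N(X-\rho(X))t^N\big)\\
&=t^NXt^N+(1-t^2)\sum_{k\ge1}\rho^k(t^NXt^N),
\end{align*}
where only the terms with $k\le|w|$ are nonzero on $e_w$. The last expression
shows that $m_t$ is u.c.p., and that the matrix entries of $m_t(X)$ converge to
those of $X$. Hence $m_t(X)\to X$ ultraweakly.

It remains to check that $P_n(M)\subset M$. Put $a_1=q\ell_2^*$,
$a_2=q^{-1}\ell_1^*$, and form the Wick words
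\[
W_\emptyset=1,\qquad
W_{i_1\dots i_n}=\sum_{k=0}^n\ell_{i_1}\cdots\ell_{i_k}a_{i_{k+1}}\cdots a_{i_n}.
\]
Then $W_1=c$, $W_2=q^{-1}c^*$ and $W_iW_{jw}=W_{ijw}+(a_i\ell_j)W_w$, where
$a_i\ell_j$ is a scalar. So the $W_w$ span the unital $*$-algebra generated by $c$.
As $\ell_v\ell_w^*-\rho(\ell_v\ell_w^*)=\varepsilon_{vw}$, the map $P_n$ fixes
$\ell_v\ell_w^*$ if $|v|+|w|=n$ and kills it otherwise. Thus $P_n(W_w)$ is $W_w$ or
$0$, and normality of $P_n$ finishes the proof.
\end{proof}

The next observation is the mechanism behind the small-at-infinity boundary of
\cite{DKP,DP}.

\begin{lem}\label{lem:boundary}
Let $F:B(H)\to B(K)$ be a u.c.p.\ map which vanishes on the compact operators and
is normal on $M'$. Then $F(yZy^*)=F(Z)$ for every unitary $y\in M'$ and every
$Z=x_1Xx_2$ with $x_1,x_2\in M$, $X\in\cT$.
\end{lem}

\begin{proof}
Composing with vector states, we may assume that $F$ is a state. By Kaplansky's
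theorem there is a bounded sequence $y_n$ of polynomials in $d,d^*$ such that
$b_n=y-y_n\to0$ $*$-strongly. The commutators $[\ell_i,r_j]$ and $[\ell_i^*,r_j]$
have rank at most one, so $[y_n,Z]=x_1[y_n,X]x_2$ is compact. By the
Cauchy-Schwarz inequality,
\begin{align*}
|F(yZy^*-Z)|&=|F([b_n,Z]y^*)|\\
&\le\|Z\|\big(F(b_nb_n^*)^{1/2}+F(yb_n^*b_ny^*)^{1/2}\big)\longrightarrow0.\qedhere
\end{align*}
\end{proof}

Diffuseness of the tensor factors enters through the classical link between
normal product states and type I factors (compare \cite{Bu}).

\begin{lem}\label{lem:state}
Let $A\subset B(K)$ be a diffuse factor. Then some state $\omega$ on $B(K)$
vanishes on the compact operators and is normal on $A$ and on $A'$.
\end{lem}

\begin{proof}
Choose normal states $\alpha$ on $A$ and $\beta$ on $A'$. Multiplication is
injective on the algebraic tensor product of a factor and its commutant, and every
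C$^*$-norm on a tensor product dominates the spatial norm \cite[Section IV.4]{Ta}.
So $aa'\mapsto\alpha(a)\beta(a')$ defines a state on $C^*(A,A')$. Extend it to a
state $\omega_0$ on $B(K)$.

Suppose that $\omega_0$ is normal. Then so is its GNS representation $\pi$. Since
the span of $AA'$ is ultraweakly dense in $B(K)$, the product formula gives
\[
B(K)\cong\pi(B(K))\cong\pi_\alpha(A)\ovt\pi_\beta(A')\cong A\ovt A'.
\]
A tensor product of factors is of type I only if both are \cite[Section V.2]{Ta},
so this is impossible. Therefore the singular part of $\omega_0$ is nonzero. It
vanishes on the compact operators, and it is normal on $A$ and $A'$ because it is
dominated by $\omega_0$. Normalize it to get $\omega$.
\end{proof}

\begin{prop}\label{prop:projection}
If $M\cong A_1\ovt A_2$ with $A_1$ and $A_2$ diffuse, then there is a u.c.p.\ map
$G:B(H)\to M$ which is the identity on $M$.
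\end{prop}

\begin{proof}
Both $A_i$ are factors, since $M$ is. By uniqueness of the standard form \cite{Ha}
we may write $H=H_1\otimes H_2$, with $A_i\subset B(H_i)$, $M=A_1\ovt A_2$ and
$M'=A_1'\ovt A_2'$. Fix an orthonormal basis of $H_2$, and regard operators on $H$
as matrices over $B(H_1)$. For a u.c.p.\ map $\Psi$ defined on $B(H_1)$, normal or
not, let $\Psi\otimes\id$ be the map that applies $\Psi$ to each entry. It is
u.c.p., as one sees on finite corners. It fixes scalar matrices, so it is a
$B(H_2)$-bimodule map.

Take $\omega$ from Lemma \ref{lem:state} for $A_1$, and let
$\Phi=\omega\otimes\id:B(H)\to B(H_2)$. Compact operators have compact entries, and
elements of $M$ and $M'$ have entries in $A_1$ and $A_1'$, respectively. So $\Phi$
kills the compact operators and is normal on $M$ and on $M'$. By
Lemma \ref{lem:boundary}, $y\Phi(X)y^*=\Phi(X)$ for all $X\in\cT$ and all unitaries
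$y\in A_2'$. That is, $\Phi(\cT)\subset A_2$. Consequently
\[
\Psi_2(Y)=\Lim_t\Phi\big(m_t(1\otimes Y)\big)
\]
is a u.c.p.\ map from $B(H_2)$ into $A_2$. If $a\in A_2$, then $m_t(1\otimes a)$
converges to $1\otimes a$ \emph{inside $M$}, where $\Phi$ is normal. Hence
$\Psi_2(a)=a$.

By symmetry there is a u.c.p.\ map $\Psi_1:B(H_1)\to A_1$ fixing $A_1$. The map
$G=(\Psi_1\otimes\id)\circ(\id\otimes\Psi_2)$ fixes $M$. Its values commute with
$A_1'\otimes1$, and also with $1\otimes A_2'$ by the bimodule property of
$\Psi_1\otimes\id$. So they lie in $M$.
\end{proof}

It is well known that $M$ is not injective, which already contradicts the
conclusion of Proposition \ref{prop:projection}. We prove this in a slightly
stronger form, which will also serve in Section 3.

\begin{lem}\label{lem:noG}
No u.c.p.\ map $G:B(H)\to B(H)$ is the identity on $M$ and sends $\cT$ into $M$.
\end{lem}

\begin{proof}
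Put $p=\ell_1\ell_1^*$, $S=\ell_2\ell_1$ and
\[
h=c^*c=1+q(S+S^*)+\lambda\ell_2\ell_2^*.
\]
By \eqref{eq:kms} and its adjoint, $h$ is in the centralizer of $\phi$. As $w$ runs
over the words that do not begin with $2$, including the empty word, the sequences
$(S^ne_w)_{n\ge0}$ span orthogonal $h$-invariant subspaces. On each of them $h$ has
the same tridiagonal matrix, with diagonal $(1,1+\lambda,1+\lambda,\dots)$ and
off-diagonal entries $q$. It follows that
\begin{equation}\label{eq:compress}
pfp=\phi(f)p,\qquad f\in W^*(h).
\end{equation}
This matrix has no eigenvector $(\alpha_n)$ in $\ell^2$. Indeed, with
$\alpha_{-1}=-q\alpha_0$, the eigenvalue equation takes the form
$\alpha_{n-1}+\alpha_{n+1}=z\alpha_n$ for all $n\ge0$. A nonzero square summable
solution is geometric, with ratio of modulus less than $1$, whereas
$\alpha_0/\alpha_{-1}=-1/q$. So the distribution of $h$ under $\phi$ has no atoms.

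Suppose that $G$ exists, and put $\psi(X)=\langle G(X)\Omega,\Omega\rangle$. Given
$n$, split $1$ into spectral projections $f_1,\dots,f_n$ of $h$ with
$\phi(f_j)=1/n$. Since $G(p)\in M$ and the $f_j$ centralize $\phi$,
\eqref{eq:compress} gives
\[
\psi(p)=\psi\Big(\sum_jf_jpf_j\Big)\le\max_j\|f_jpf_j\|=\max_j\|pf_jp\|=\frac1n.
\]
Thus $\psi(p)=0$, and $\psi(c\ell_1^*)=0$ by Cauchy-Schwarz. But \eqref{eq:kms},
applied to $G(\ell_1^*)\in M$, yields
\[
|\psi(c\ell_1^*)|=\lambda|\psi(\ell_1^*c)|=\lambda|1+q\psi(S^*)|
\ge\lambda(1-q)>0.\qedhere
\]
\end{proof}

\begin{thm}
For every $0<\lambda<1$, the factor $T_\lambda$ is prime.
\end{thm}

\begin{proof}
Otherwise Proposition \ref{prop:projection} produces a map that
Lemma \ref{lem:noG} excludes.
\end{proof}

\section{No subalgebra of $T_\lambda$ is Cartan.}

Let $A\subset M$ be a maximal abelian subalgebra with a faithful normal conditional
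expectation $E:M\to A$, and let $\mathcal N(A)$ be the group of unitaries $u\in M$
with $uAu^*=A$. One calls $A$ a \emph{Cartan subalgebra} if $\mathcal N(A)$
generates $M$.

Any such $A$ is diffuse, since a minimal projection of $A$ would be minimal in $M$.
Averaging over the unitary group of $A$ shows that $E(x)$ is the only point of $A$
in the ultraweakly closed convex hull of $\{axa^*:a\in A\text{ unitary}\}$. Hence
$E\circ\Ad u=\Ad u\circ E$ for $u\in\mathcal N(A)$.

We use the following facts about the standard form $(M,H,J,H_+)$; see \cite{Ha}.
One has $JMJ=M'$, the conjugation $J$ fixes $H_+$ pointwise, and $xJxJ$ preserves
$H_+$ for $x\in M$. Every positive normal functional $\psi$ on $M$ is the vector
functional of a unique $\xi_\psi\in H_+$, and
\begin{equation}\label{eq:PS}
\|\xi_\psi-\xi_{\psi'}\|^2\le\|\psi-\psi'\|.
\end{equation}
In particular, if $u\in M$ is unitary and $U=uJuJ$, then
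$U^*\xi_\psi=\xi_{\psi\circ\Ad u}$. If $\psi$ is faithful, then $\xi_\psi$ is
cyclic, and $JaJ\xi_\psi=a^*\xi_\psi$ for $a$ in the centralizer of $\psi$.

\begin{prop}\label{prop:F}
The expectation $E$ extends to a u.c.p.\ map $F:B(H)\to A$ such that
$F(uZu^*)=uF(Z)u^*$ for every $u\in\mathcal N(A)$ and every $Z=x_1Xx_2$ with
$x_1,x_2\in M$, $X\in\cT$.
\end{prop}

\begin{proof}
For a character $s$ of $A$, put $\psi_{t,s}=s\circ E\circ m_t|_M$. By the last
assertion of Lemma \ref{lem:smooth}, this state is normal and depends norm
continuously on $s$. By \eqref{eq:PS}, its vector $\xi_{t,s}\in H_+$ is also norm
continuous in $s$. So the Gelfand transform lets us define u.c.p.\ maps
$F_t,F:B(H)\to A$ by
\[
s(F_t(Y))=\langle Y\xi_{t,s},\xi_{t,s}\rangle,\qquad F(Y)=\Lim_tF_t(Y).
\]
For $x\in M$ we have $F_t(x)=E(m_t(x))$ and $F_t(JxJ)=F_t(x)^*$. Thus $F$ extends
$E$ and is normal on $M'$.

Since $F$ is an $A$-bimodule map and $A$ is abelian, $F(Y)=F(\sum_jf_jYf_j)$ for
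every finite partition of $1$ into projections $f_j\in A$. If
$Y=\langle\,\cdot\,,\xi\rangle\eta$, this sum has norm
$\max_j\|f_j\xi\|\|f_j\eta\|$, which can be made arbitrarily small because $A$ is
diffuse. So $F$ kills the compact operators.

Fix $u\in\mathcal N(A)$ and put $U=uJuJ$. Write $m_t=V^*\pi(\cdot)V$ by
Stinespring's theorem. The isometries $V_1=\pi(u^*)V$ and $V_2=Vu^*$ satisfy
\begin{gather*}
m_t(uxu^*)-um_t(x)u^*=(V_1-V_2)^*\pi(x)V_1+V_2^*\pi(x)(V_1-V_2),\\
D_t:=(V_1-V_2)^*(V_1-V_2)=2-m_t(u)u^*-um_t(u^*)\in M.
\end{gather*}
Apply to the first line any state on $B(H)$ extending $s\circ E$. With
$s'=s\circ\Ad u$, the Cauchy-Schwarz inequality and \eqref{eq:PS} give
\[
\|U^*\xi_{t,s}-\xi_{t,s'}\|^2\le\|\psi_{t,s}\circ\Ad u-\psi_{t,s'}\|
\le2\,s(E(D_t))^{1/2}.
\]
As this holds for every $s$, we obtain the following inequality in $A$:
\[
|F_t(UYU^*)-uF_t(Y)u^*|\le3\|Y\|\,E(D_t)^{1/4},\qquad Y\in B(H).
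\]
Now $D_t\to0$ ultraweakly, so $\mu(E(D_t)^{1/4})\le\mu(E(D_t))^{1/4}\to0$ for each
normal state $\mu$ on $A$. Hence $F(UYU^*)=uF(Y)u^*$. Finally,
Lemma \ref{lem:boundary}, applied to $uZu^*$ and the unitary $JuJ$, gives
$F(UZU^*)=F(uZu^*)$.
\end{proof}

\begin{cor}
None of the factors $T_\lambda$, $0<\lambda<1$, contains a Cartan subalgebra.
\end{cor}

\begin{proof}
Suppose that $A$ is Cartan, and take $F$ from Proposition \ref{prop:F}. Choose a
faithful normal state $\mu$ on $A$, and put $\zeta=\xi_{\mu\circ E}$. Compress the
GNS representation of the state $\mu\circ F$ to the subspace that $M$ generates
from the cyclic vector. This gives a u.c.p.\ map $G:B(H)\to B(H)$, which is the
identity on $M$ and satisfies
\[
\langle G(Y)x\zeta,x\zeta\rangle=\mu(F(x^*Yx)),\qquad x\in M.
\]
Taking $x$ in $A$, we find that
\begin{equation}\label{eq:GF}
\langle G(Y)\eta,\eta\rangle=\langle F(Y)\eta,\eta\rangle,
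\qquad\eta\in\overline{A\zeta}.
\end{equation}

Let $u\in\mathcal N(A)$, $y=JuJ$ and $\eta=uy\zeta$. Then $\eta=\xi_{\nu\circ E}$,
where $\nu=\mu\circ\Ad u^*$. Since $A$ centralizes $\mu\circ E$, for $a\in A_+$ the
vector $a\zeta=a^{1/2}Ja^{1/2}J\zeta$ lies in $H_+$; it represents
$\mu(a^2\,\cdot\,)\circ E$. By the Radon-Nikodym theorem, $\nu$ is a norm limit of
functionals $\mu(a^2\,\cdot\,)$. So $\eta\in\overline{A\zeta}$, by \eqref{eq:PS}.

Now let $X\in\cT$, $x\in M$ and $Z=x^*Xx$. Using $y\zeta=u^*\eta$, then
\eqref{eq:GF}, and then Proposition \ref{prop:F}, we compute
\begin{align*}
\langle y^*G(X)y\,x\zeta,x\zeta\rangle
&=\langle G(uZu^*)\eta,\eta\rangle=\langle F(uZu^*)\eta,\eta\rangle\\
&=\langle F(Z)y\zeta,y\zeta\rangle=\mu(F(Z))=\langle G(X)x\zeta,x\zeta\rangle.
\end{align*}
Thus $G(X)$ commutes with $JuJ$ for all $u\in\mathcal N(A)$. These unitaries
generate $M'$, so $G(\cT)\subset M$. This contradicts Lemma \ref{lem:noG}.
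\end{proof}

\end{document}
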